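\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CP}{\mathbf{P}^1}
\newcommand{\Ct}{\widehat{\mathbf C}}
\newcommand{\CPt}{\widehat{\mathbf{P}}^1}
\newcommand{\Xt}{\widehat{X}}
\newcommand{\Vt}{\widehat{V}}
\newcommand{\Et}{\widehat{E}}
\newcommand{\Pt}{\widehat{P}}
\newcommand{\Dt}{\widehat{D}}
\newcommand{\Mt}{\widehat{\mathcal M}}
\newcommand{\htr}{\widehat{h}}
\newcommand{\nablat}{\widehat{\nabla}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\bar{\partial}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dR}{dR}

\newtheorem{prop}{Proposition}[section]
\newtheorem{assn}[prop]{Assumption}
\newtheorem{lem}[prop]{Lemma}
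\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\title[Nahm and Fourier--Laplace transformations]
{Nahm transformation and minimal Fourier--Laplace transformation on the projective line --- a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Szab\'o's theorem that the Nahm transform of a parabolic harmonic bundle on the projective line,
with possibly non-semisimple residues, is its minimal Fourier--Laplace transform.
The comparison map comes from solving one global $\dbar$-equation, and no local $L^2$ Poincar\'e lemma is needed.
It also shows that the transformed meromorphic structure is given by moderate growth for the transformed metric.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Nahm transformation for solutions of Hitchin's equations on the Riemann sphere that have logarithmic
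poles at finite distance and a pole of Poincar\'e rank $1$ at infinity.
Such solutions belong to the non-Abelian Hodge theory of C.~Simpson \cite{Sim} and of O.~Biquard and P.~Boalch \cite{BB}.

Write $z$ and $\zeta$ for the coordinates of two affine lines $\CC\subset\CP$ and $\Ct\subset\CPt$.
A parabolic harmonic bundle $(E,\nabla,h)$ on $\CP$, with flat connection $D=\dbar+\nabla$, gives rise to two meromorphic
connections on $\CPt$. One is its Nahm transform, made of $L^2$ harmonic forms for $D-\zeta\,\dd z$.
The other comes from the Fourier--Laplace transform of the minimal extension $M$ of $(E,\nabla)$.
By a theorem of Sz.~Szab\'o (Theorem 7.2 of \cite{Sz}) they agree.
Our aim is to reprove this, under the same hypotheses, by writing down the isomorphism.
Every closed $L^2$ form splits as
\begin{equation}\label{eq:split}
   \phi = m\,\dd z + (D-\zeta\,\dd z)\, w
\end{equation}
with $m\in M$ and $w$ of polynomial growth, and the isomorphism is $\phi\mapsto[m]$.
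It is injective by an elementary estimate at infinity, and surjective by reduction of pole orders.
Differentiating \eqref{eq:split} with respect to $\zeta$ shows that it respects the connections.

For semisimple residues, Szab\'o constructed the transform in \cite{Sz-these} and proved the comparison in \cite{Sz-laplace},
answering a question of C.~Sabbah. He allowed nilpotent parts in \cite{Sz-Higgs} and \cite{Sz}.
The proof in \cite{Sz} has three ingredients. The first is a resolution of a twisted de Rham complex by sheaves of $L^2$ forms
(Proposition 5.1 there, whose local computation is omitted). The second is a family of such complexes indexed by a real parabolic
weight, studied case by case (Subsection 6.2 there). The third is the argument of Section 5 of \cite{Sz-laplace}.
Here \eqref{eq:split} replaces the first and the third, and the second shrinks to the invertibility of one matrix.
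We take only definitions from these papers.

After fixing the hypotheses in Section \ref{sec:bundles}, we recall Nahm transformation in Section \ref{sec:Nahm}.
Section \ref{sec:Laplace} contains the algebraic step and the statement of the comparison, Theorem \ref{thm:main},
which is proved in Section \ref{sec:dR}. Finally, Section \ref{sec:harmonic} gives two by-products.
We recover the analytic facts that the definition of the transform presupposes, and in Corollary \ref{cor:growth}
we characterize the transformed meromorphic structure by the transformed metric.

The local $L^2$ lemmas that we avoid go back to S.~Zucker \cite{Zuc}. For irregular singularities they were developed by
Sabbah \cite{Sab-hi} and T.~Mochizuki \cite{Moc}, and the version closest to our setting is in Section 3 of \cite{Sab-FL}.
The tools that we use instead are classical. Reduction of pole orders is P.~Deligne's method \cite{Del}, and it also underlies
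Claim 6.6 of \cite{Sz} and Subsection 3.2 of \cite{Sab-FL}. Comparison with a constant coefficient operator at infinity appears in
the Fredholm theory of \cite{Sz-these}, and our use of weight functions follows S.~Agmon \cite{Agm}.
That both connections are induced by $\partial_\zeta-z$ is the guiding observation of \cite{Sz-laplace}.
The contribution of this paper is to combine these tools through \eqref{eq:split}.

\section{Parabolic harmonic bundles}\label{sec:bundles}

In this section we fix the hypotheses, which are those of Section 2 of \cite{Sz}.

Let $z_1,\ldots,z_n\in\CC$ be distinct, and put $z_0=\infty$ and $X=\CC\setminus\{z_1,\ldots,z_n\}$.
Near $z_i$ we use the coordinate $t=z-z_i$ if $i>0$, and $t=1/z$ if $i=0$.
Let $E$ be a holomorphic vector bundle on $\CP$ with a meromorphic connection $\nabla=\nabla_z\,\dd z$ that is holomorphic on $X$,
and let $D=\dbar+\nabla$. We assume that, in a holomorphic frame $\{e^s\}$ near $z_i$,
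\begin{equation}\label{eq:local}
  \nabla_z=\partial_z+\frac{R_i}{t}+O(1)\quad(i>0),\qquad
  \nabla_z=\partial_z+A+\frac{R_0}{z}+O(z^{-2})\quad(i=0),
\end{equation}
where $A$ is diagonal and commutes with $R_0$. Let $\Pt\subset\Ct$ be the set of eigenvalues of $A$, and $\Xt=\Ct\setminus\Pt$.

Each fiber $E_{z_i}$ carries a parabolic filtration with weights in $[0,1)$, preserved by $R_i$, and also by $A$ if $i=0$.
We refine it by the weight filtrations of the nilpotent parts of the graded pieces of $R_i$. The same matrices preserve the refinement.
The frame is taken compatible with the refined filtration, so that $e^s$ has a parabolic weight $\beta_s\in[0,1)$ and a nilpotent
weight $k_s\in\Z$. Finally, $h$ is a Hermitian metric on $E|_X$ compatible with these data. This means that near $z_i$ it is mutually bounded with
\begin{equation}\label{eq:metric}
   \diag(\rho_s^2),\qquad \rho_s=|t|^{\beta_s}\,\bigl|\log|t|\bigr|^{k_s/2}.
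\end{equation}
Harmonicity of $h$ will play no role.

\begin{assn}[Assumption 2.1 of \cite{Sz}]\label{assn}
The residues satisfy the following conditions.
\begin{enumerate}
\item\label{assn0} $R_0$ has no integer eigenvalue.
\item\label{assn1} For $i>0$, the only integer that may be an eigenvalue of $R_i$ is $0$. It occurs only on the graded piece of
parabolic weight $0$, and there the graded residue vanishes on its generalized $0$-eigenspace.
\end{enumerate}
\end{assn}

A germ of logarithmic connection splits holomorphically according to the classes modulo $\Z$ of the eigenvalues of its residue
(the Poincar\'e--Dulac--Levelt normal form, see \S16 of \cite{IY}). So near $z_i$, $i>0$, condition \eqref{assn1} gives a $\nabla$-invariant splitting
$$
   E=E'\oplus E'',
$$
where $\nabla$ has no pole on $E'$ and its residue on $E''$ has no integer eigenvalue.
As in \cite{Sz}, the frame is chosen adapted to this splitting. The vectors $e^s$ in $E'$ have $\beta_s=k_s=0$, that is, $\rho_s=1$.
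A prime will denote the $E'$-component of a section or form. Near $z_0$ we put $E''=E$.

\section{Construction of Nahm transformation}\label{sec:Nahm}

In this section we recall the definitions made in Sections 3--6 of \cite{Sz}.

\subsection{Transformed flat connection and Hermitian metric}

We write $L^2_h$ for the sections or forms on $X$ that are square integrable for $h$ and the Euclidean metric of $\CC$.
Derivatives are taken in the sense of distributions on $X$. For $\zeta\in\Xt$ put $D_\zeta=D-\zeta\,\dd z$.
Let $\mathcal H$ be the Hilbert space of sections $v\in L^2_h$ with $Dv\in L^2_h$, and let $Z_\zeta$ be the Hilbert space of
$D_\zeta$-closed $1$-forms in $L^2_h$. The first $L^2$-cohomology and its space of harmonic representatives are
$$
   H_\zeta=Z_\zeta/D_\zeta\mathcal H,\qquad \Vt_\zeta=Z_\zeta\cap(D_\zeta\mathcal H)^\perp .
$$
The Nahm transform is the bundle $\Vt\to\Xt$ with fibers $\Vt_\zeta$, endowed with the $L^2_h$-metric $\htr$ and the connection
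\begin{equation}\label{eq:Dt}
   \Dt=\hat\pi_\zeta\circ\bigl((\partial_\zeta-z)\,\dd\zeta+\partial_{\bar\zeta}\,\dd\bar\zeta\bigr),\qquad \nablat=\Dt^{1,0},
\end{equation}
where $\hat\pi_\zeta$ is the orthogonal projection onto $\Vt_\zeta$.
This definition presupposes that $\Vt_\zeta$ varies smoothly in $L^2_h$ and that $z\Vt_\zeta\subset L^2_h$.
For completeness, both facts are proved in Lemma \ref{lem:defined}.

\subsection{Extension over $\CPt$}

Near $z_i$ let $\Lambda\subset E''$ be the lattice obtained from the frame of $E''$ by replacing $e^s$ with $te^s$ whenever
$\beta_s=0$ and $k_s\geq-1$. Its image in $E''_{z_i}$ is a step of the refined filtration.
Hence $\Lambda$ is stable under $t\nabla_z$ if $i>0$, and under $\nabla_z$ if $i=0$.
Let $T_i$ be the induced endomorphism of $\Lambda/t\Lambda$. It preserves the subspace $tE''/t\Lambda$, with quotient $\Lambda/tE''$.
On these two spaces its eigenvalues are those of $R_i|_{E''}$ shifted by $1$ and $0$ respectively if $i>0$, and those of $A$ if $i=0$. Thus
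\begin{equation}\label{eq:T}
   T_i \text{ has no integer eigenvalue for } i>0,\qquad T_0\text{ has spectrum }\Pt .
\end{equation}
For $l\in\Z$ define vector bundles $F_l,G_l$ on $\CP$, equal to $E$ over $X$, by
\begin{align*}
   &F_l=E'\oplus t^{-l}\Lambda,\quad G_l=E'\oplus t^{-l-1}\Lambda &&\text{near } z_i,\ i>0,\\
   &F_l=G_l=t^{1-l}\Lambda &&\text{near } z_0 .
\end{align*}
With $\pi_1,\pi_2$ the projections of $\CP\times\CPt$, we obtain complexes and direct images
\begin{align*}
   \dR_{l,\zeta}&=\bigl(F_l\xrightarrow{\nabla-\zeta\,\dd z}G_l\,\dd z\bigr),\\
   \Et_l&=\R^1(\pi_2)_*\bigl(\pi_1^*F_l\xrightarrow{\nabla-\zeta\,\dd z}\pi_1^*G_l\,\dd z\otimes\pi_2^*\OO_{\CPt}(\infty)\bigr).
\end{align*}
The sheaves $F_0$ and $G_0\,\dd z$ are those denoted by $F$ and $G\otimes K_{\CP}(2z_0+z_1+\cdots+z_n)$ in \cite{Sz}.
The extension of the Nahm transform defined there is $\Et=\Et_0$.

It is attached to $\Vt$ as follows. A class in $\HH^1(\dR_{l,\zeta})$ is represented by a \emph{Dolbeault cocycle}.
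This is a $D_\zeta$-closed form $\omega$ such that $\omega^{1,0}$ is a smooth section of $G_l\,\dd z$ and $\omega^{0,1}$ is a smooth
$F_l$-valued form on $\CP$. The coboundaries are the $D_\zeta v$ with $v$ a smooth section of $F_l$.
A germ of section of $\Et_l$ is represented by a family of such cocycles that is smooth in $\zeta$
(after division by $\zeta$, for a germ at $\infty$).
By \eqref{eq:metric}, the local generators of $F_0$ and $G_0$ lie in $L^2_h$. So $[\omega]\mapsto[\omega]$ defines a map
$$
   \iota_\zeta:\HH^1(\dR_{0,\zeta})\to H_\zeta .
$$
This is the identification used in \cite{Sz}. We will prove, rather than assume, that it is bijective.

\section{Minimal Fourier--Laplace transformation}\label{sec:Laplace}

In this section we identify $\Et$, up to poles, with the sheaf underlying the Fourier--Laplace transform, and we state the theorem.

Near $z_i$, $i>0$, the minimal extension of $(E,\nabla)$ is $E'\oplus E''(*z_i)$.
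Indeed, this $\mathcal D$-module has no torsion, and $E'$ is non-singular.
A quotient of $E''(*z_i)$ supported at $z_i$ would kill some $t^lE''$, but each of these lattices generates $E''(*z_i)$
because the residue has no integer eigenvalue. The associated module over $\CC[z]\langle\partial_z\rangle$ consists of the
rational sections of the minimal extension over $\CC$, with $\partial_z$ acting by $\nabla_z$. It is therefore
\begin{equation}\label{eq:M}
   M=\bigcup_l H^0(\CP,F_l)=\bigcup_l H^0(\CP,G_l).
\end{equation}
In words, $M$ consists of the meromorphic sections $m$ of $E$ on $\CP$ that are holomorphic on $X$ and whose components $m'$ have no pole.

Its Fourier--Laplace transform $\widehat M$ (see \cite{Mal}) is the same vector space, on which $\zeta$ acts by $\nabla_z$ and
$\partial_\zeta$ acts by $-z$. Put $\mathcal R=\OO_{\CPt}(*(\Pt\cup\{\infty\}))$. The object to be compared with the Nahm transform
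is the localization
$$
   \Mt=\widehat M\otimes_{\CC[\zeta]}\mathcal R
      =\coker\bigl(M\otimes_\CC\mathcal R\xrightarrow{\nabla_z-\zeta}M\otimes_\CC\mathcal R\bigr).
$$
Its connection is induced by $\partial_\zeta-z$, and its fiber at $\zeta\in\Xt$ is $\Mt_\zeta=M/(\nabla_z-\zeta)M$.

\begin{prop}\label{prop:alg}
For each $l$, the inclusions of complexes induce an isomorphism $a:\Et_l\otimes\mathcal R\to\Mt$ and, for $\zeta\in\Xt$,
isomorphisms $a_\zeta:\HH^1(\dR_{l,\zeta})\to\Mt_\zeta$. In particular, $\Mt$ is a meromorphic bundle with poles in $\Pt\cup\{\infty\}$.
\end{prop}

\begin{proof}
The quotient $\dR_{l,\zeta}/\dR_{l-1,\zeta}$ is supported at the points $z_i$, and its differential is the matrix
$$
   (T_0-\zeta)\oplus(T_1-l)\oplus\cdots\oplus(T_n-l).
$$
By \eqref{eq:T} this is invertible over $\mathcal R$, so $\Et_{l-1}\otimes\mathcal R\to\Et_l\otimes\mathcal R$ is an isomorphism.
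For large $l$ we have $H^1(\CP,F_l)=0$, because $F_l$ contains $F_0(lz_0)$ with torsion quotient. Then
$\Et_l\otimes\mathcal R$ is the cokernel of $\nabla_z-\zeta:H^0(F_l)\otimes\mathcal R\to H^0(G_l)\otimes\mathcal R$.
By \eqref{eq:M} the limit of these cokernels is $\Mt$. The same argument applies at a fixed $\zeta\in\Xt$.
Finally, $\Mt$ is finitely presented over $\mathcal R$ and has a connection, so it is locally free.
\end{proof}

\begin{thm}[Theorem 7.2 of \cite{Sz}]\label{thm:main}
Under Assumption \ref{assn}, the maps $\iota_\zeta$ identify $\Et|_{\Xt}$ with the holomorphic bundle $(\Vt,\Dt^{0,1})$, and
$$
   a:\bigl(\Et(*(\Pt\cup\{\infty\})),\nablat\bigr)\longrightarrow\Mt
$$
is an isomorphism of meromorphic integrable bundles on $\CPt$.
\end{thm}

\begin{rk}
The proof does not use condition \eqref{assn0} of Assumption \ref{assn}. Its role, as in Proposition 7.1 of \cite{Sz}, is to make
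$\widehat M$ the minimal extension of $\Mt$ over $\Ct$. Indeed, a non-zero submodule of $\widehat M$ supported at $\zeta$ contains a solution
$m=z^l(v_0+v_1z^{-1}+\cdots)$ of $\nabla_zm=\zeta m$ with $v_0\neq0$. The two leading terms give $(A-\zeta)v_0=0$ and
$(R_0+l)v_0=-(A-\zeta)v_1$. Hence $(R_0+l)v_0\in\ker(A-\zeta)\cap\im(A-\zeta)=0$, which \eqref{assn0} forbids.
A non-zero quotient supported at $\zeta$ gives a non-zero morphism $M\to\CC[z]e^{\zeta z}$. This is a rational solution of
$\nabla^\vee_zm=-\zeta m$ for the dual connection, and it is excluded in the same way.
\end{rk}

\section{de Rham class of a closed $L^2$ form}\label{sec:dR}

In this section we construct the splitting \eqref{eq:split} and prove Theorem \ref{thm:main}. Throughout, $\zeta\in\Xt$.

Call a section $w$ of $E|_X$ \emph{tempered} if $(1+|z|)^{-N}w\in L^2_h$ for some $N$.
The symbols $L^p$ and $W^{1,p}$ without the subscript $h$ refer to smooth metrics on $\CP$ and on the bundle.
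We use the following standard facts.
\begin{itemize}
\item For a holomorphic bundle $S$ on $\CP$ and $1<p<\infty$, the operator
$\dbar:W^{1,p}(S)\to L^p(\Omega^{0,1}\otimes S)$ is Fredholm with cokernel $H^1(\CP,S)$. If $\dbar w$ is locally $L^2$,
then $w$ is locally $W^{1,2}$. See Appendices B and C of \cite{MS}.
\item A holomorphic function on a punctured disc has at most a simple pole if it is $L^1$, and no pole if it is $L^2$.
\end{itemize}

\begin{lem}\label{lem:split}
There are an integer $N$ and a finite-dimensional subspace $Q\subset M$, consisting of sections with at most simple poles in $\CC$,
such that every $\phi\in Z_\zeta$ can be written as
$$
   \phi=m\,\dd z+D_\zeta w,\qquad m\in Q,\quad w\in(1+|z|)^{N+2}L^2_h .
$$
This can be done so that $|m|\leq c(1+|\zeta|)\|\phi\|$, and so that $m$ and $w$ depend smoothly on $\zeta$ whenever
$\phi\in L^2_h$ does. Here $N$, $Q$ and $c$ do not depend on $\zeta$.
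\end{lem}

\begin{proof}
Fix $b<1$ larger than all the $\beta_s$, and fix $1<p<2/(1+b)$.
For each $\varepsilon>0$ we have $|t|^b\leq\rho_s\leq|t|^{-\varepsilon}$ near $t=0$.
On a small disc of the $t$-line, H\"older's inequality therefore gives continuous inclusions
\begin{equation}\label{eq:Holder}
   L^q\subset\rho_s^{-1}L^2\subset L^p,\qquad q=\frac{2p}{2-p}>2 .
\end{equation}
As the $L^2$-norm of $1$-forms is conformally invariant, $\phi$ is an $L^p$ form on all of $\CP$.
Choose $N\geq0$ with $H^1(\CP,E(Nz_0))=0$ and a bounded right inverse $K$ of $\dbar$ on $E(Nz_0)$, and put
$$
   w=K\phi^{0,1}\in W^{1,p}(E(Nz_0)).
$$
The Sobolev embedding $W^{1,p}\subset L^q$ and \eqref{eq:Holder} show that $\phi\mapsto w$ is a bounded map into $(1+|z|)^{N+2}L^2_h$.
The extra power $2$ accounts for the Euclidean area form at infinity.

The form $\phi-D_\zeta w$ is closed and of type $(1,0)$. Hence it equals $m\,\dd z$ with $m$ holomorphic on $X$.
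Explicitly, if $\phi^{1,0}=f\,\dd z$, then
\begin{equation}\label{eq:m}
   m=f-(\nabla_z-\zeta)K\phi^{0,1}.
\end{equation}
Near $z_i$, $i>0$, the terms $f$ and $\partial_zw$ are $L^p$, and $w/t$ is $L^1$ since $q>2$. So $m$ has at most a simple pole.
On $E'$ we have $\rho_s=1$, so $\phi'$ is $L^2$ and $w'$ is $W^{1,2}$. As $\nabla$ is non-singular on $E'$, the component $m'$ is $L^2$ and has no pole.
Near $z_0$ we have $\nabla_z=-t^2\partial_t+O(1)$ and $t^Nw\in W^{1,p}$, so $t^Nm$ is $L^p$. Altogether $m$ lies in
$$
   Q=M\cap H^0\bigl(\CP,E((N+1)z_0+z_1+\cdots+z_n)\bigr).
$$
Finally, $Q$ embeds in $L^1(U)$ for a disc $U\Subset X$, and \eqref{eq:m} is a bounded operator from $L^2_h$ to $L^1(U)$ that is affine in $\zeta$.
This gives the bound on $m$ and its smooth dependence on $\zeta$.
\end{proof}

A tempered holomorphic section $w$ belongs to $M$. Indeed, near each $z_i$ its product with a power of $t$ is $L^2$, and $w'$ is itself $L^2$.
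Now suppose that $m\,\dd z+D_\zeta w=0$ with $m\in M$ and $w$ tempered. Then $\dbar w=0$, so $w\in M$ and $m\in(\nabla_z-\zeta)M$.
Consequently, for \emph{any} splitting $\phi=m\,\dd z+D_\zeta w$ with $m\in M$ and $w$ tempered, the class of $m$ in $\Mt_\zeta$ depends only on $\phi$.
This class vanishes for $\phi\in D_\zeta\mathcal H$. We have thus defined a linear map
$$
   \sigma_\zeta:H_\zeta\to\Mt_\zeta,\qquad[\phi]\mapsto[m].
$$

\begin{lem}\label{lem:infinity}
If $v$ is tempered and $D_\zeta v\in L^2_h$, then $v\in L^2_h$.
\end{lem}

\begin{proof}
Only the behaviour at infinity is in question. In the frame $\{e^s/\rho_s\}$ the metric $h$ is mutually bounded with the standard one,
whose $L^2$-norm we use below, and
$$
   D_\zeta=\dd+(A-\zeta)\,\dd z+B .
$$
Here $B\to0$ as $z\to\infty$, because $|\dd\log\rho_s|=O(|z|^{-1})$ and $\rho_s/\rho_{s'}=o(|z|)$.
For $u\in W^{1,2}(\CC)$, Plancherel's theorem gives $\|\partial_zu\|=\|\partial_{\bar z}u\|$, whence
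$$
   \|(A-\zeta)u\|\leq\|(\partial_z+A-\zeta)u\|+\|\partial_{\bar z}u\| .
$$
As $A-\zeta$ is invertible and $B\to0$, there are $r$ and $c$ such that $\|u\|\leq c\|D_\zeta u\|$ for all $u\in W^{1,2}(\CC)$ supported in $|z|\geq r$.
After multiplying $v$ by a cut-off function, we may assume that $v$ is supported there.
Then the estimate applies to $u=e^{-\varepsilon|z|}v$ for every $\varepsilon>0$, and gives
$$
   (1-c\varepsilon)\,\|e^{-\varepsilon|z|}v\|\leq c\,\|D_\zeta v\| .
$$
Let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop:iso}
We have $\sigma_\zeta\circ\iota_\zeta=a_\zeta$, and both $\sigma_\zeta$ and $\iota_\zeta$ are isomorphisms.
\end{prop}

\begin{proof}
Let $\omega$ be a Dolbeault cocycle of $\dR_{0,\zeta}$. For large $l$ there is a smooth section $w$ of $F_0(lz_0)\subset F_l$ with
$\dbar w=\omega^{0,1}$. Then $\omega=m\,\dd z+D_\zeta w$ with $m\in H^0(G_l)$, so $a_\zeta[\omega]=[m]$.
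As $w$ is tempered, also $\sigma_\zeta\iota_\zeta[\omega]=[m]$.

Since $a_\zeta$ is bijective, it remains to show that $\sigma_\zeta$ is injective.
Split $\phi\in Z_\zeta$ as in Lemma \ref{lem:split}, and suppose that $m=(\nabla_z-\zeta)u$ with $u\in M$.
A pole of $u$ of order $l\geq1$ at $z_i$, $i>0$, would give $m$ a pole of order $l+1$, because $R_i-l$ is invertible.
So $u$ is holomorphic on $\CC$, and hence tempered. Now $\phi=D_\zeta(u+w)$, and $u+w\in\mathcal H$ by Lemma \ref{lem:infinity}.
\end{proof}

In particular, the range of the bounded operator $D_\zeta:\mathcal H\to Z_\zeta$ has finite codimension, so it is closed.
Therefore $\Vt_\zeta\cong H_\zeta$, and $\hat\pi_\zeta$ does not change the class of a closed form.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi(\zeta)$ be a smooth local section of $\Vt$, and split it as in Lemma \ref{lem:split}:
$$
   \phi(\zeta)=m(\zeta)\,\dd z+D_\zeta w(\zeta).
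$$
As $m(\zeta)\in Q$ is smooth in $\zeta$, the maps $\sigma_\zeta$ form an isomorphism of smooth bundles $\sigma:\Vt\to\Mt|_{\Xt}$.
Let $L$ be $\partial_\zeta-z$ or $\partial_{\bar\zeta}$. Both operators commute with $D-\zeta\,\dd z$, so
$$
   L\phi=(Lm)\,\dd z+D_\zeta(Lw).
$$
Here $Lm\in M$ and $Lw$ is tempered. So $L\phi$ is closed, and
$$
   \sigma_\zeta(\hat\pi_\zeta L\phi)=\sigma_\zeta[L\phi]=[Lm].
$$
By \eqref{eq:Dt}, this says that $\sigma$ carries $\Dt^{0,1}$ to the holomorphic structure of $\Mt$, and $\nablat$ to its connection.
By Proposition \ref{prop:iso} we have $\sigma\circ\iota=a$ over $\Xt$, and by Proposition \ref{prop:alg} the map $a$ is an isomorphism
of meromorphic bundles on all of $\CPt$. Both assertions follow.
\end{proof}

\section{Harmonic representatives and the transformed metric}\label{sec:harmonic}

In this section we give two further applications of Lemma \ref{lem:split} and Proposition \ref{prop:iso}.
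The first justifies the definition \eqref{eq:Dt}, and its proof does not use Theorem \ref{thm:main}.

\begin{lem}\label{lem:defined}
The spaces $\Vt_\zeta$ form a smooth subbundle of $L^2_h\times\Xt$, and $z\Vt_\zeta\subset L^2_h$.
\end{lem}

\begin{proof}
The operator $D_\zeta:\mathcal H\to L^2_h$ is injective, because a non-zero element of its kernel would lie in $M$ and
its leading coefficient at infinity would be killed by $A-\zeta$. Its range is closed, so the orthogonal projection onto it is
$\Pi_\zeta=D_\zeta(D_\zeta^\dagger D_\zeta)^{-1}D_\zeta^\dagger$, where $\dagger$ is the adjoint of a bounded operator.
This is smooth in $\zeta$. Represent a local frame of $\Et_{-1}|_{\Xt}$ by smooth families of Dolbeault cocycles $\omega(\zeta)$.
By Propositions \ref{prop:alg} and \ref{prop:iso}, the forms $\phi=(1-\Pi_\zeta)\omega$ make up a smooth frame of $\Vt$.

Since $zF_{-1}\subset F_0$ and $zG_{-1}\subset G_0$, we have $z\omega\in L^2_h$.
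Write $\phi=\omega+D_\zeta v$ with $v\in\mathcal H$, and let $\chi=\min(|z|,r)$. Then $\chi^2v\in\mathcal H$, so
$$
   0=\langle\phi,D_\zeta(\chi^2v)\rangle=\langle\chi\phi,\ \chi\phi-\chi\omega+2v\,\dd\chi\rangle .
$$
Hence $\|\chi\phi\|\leq\|z\omega\|+2\|v\|$. Let $r\to\infty$.
\end{proof}

\begin{cor}\label{cor:growth}
A holomorphic section $\phi$ of $\Vt$ on a punctured neighborhood of a point of $\Pt\cup\{\infty\}$ defines a section of $\Mt$ at that point
if and only if its $\htr$-norm is bounded by a power of the local coordinate.
\end{cor}

\begin{proof}
A germ of section of $\Et$ is represented by cocycles whose $L^2_h$-norm is $O(1+|\zeta|)$, and passing to the harmonic representative does not increase the norm.
So the sections of $\Mt\cong\Et\otimes\mathcal R$ have moderate growth.
Conversely, let $\phi$ have moderate growth, and let $\{m_j\}$ be a basis of $Q$.
By Lemma \ref{lem:split} we have $\sigma(\phi)=\sum_jc_j(\zeta)[m_j]$, with functions $c_j$ of moderate growth.
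The $[m_j]$ are global sections of $\Mt$. So the coordinates of $\sigma(\phi)$ in a local meromorphic frame of $\Mt$ have moderate growth.
They are holomorphic by Theorem \ref{thm:main}, hence meromorphic at the point.
\end{proof}

\end{document}
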